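\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ds}{\,\mathrm d\sigma}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Arnold-type stability theorems on a sphere]{A direct proof of Arnold-type stability theorems for the Euler equation on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the three Arnold-type stability theorems of Cao and Wang for the incompressible Euler equation on a sphere, including the endpoint case, in every $L^p$ norm of the vorticity with $1<p<\infty$. We transport the reference vorticity by the perturbed flow and estimate the result by an elementary inequality. No variational problem is solved, and the theory of weak closures of rearrangement classes is not needed. The same estimates yield the accompanying rigidity theorem. They also show that an endpoint flow is stable, and not merely orbitally stable, unless it is a degree-2 Rossby-Haurwitz wave.
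\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The Euler equation on a sphere describes the large-scale inviscid motion of a planetary atmosphere, and a basic question is which of its steady and rotating flows persist under small perturbations. The classical answers are two theorems of Arnold \cite{A1,A2} about flows whose vorticity is a function $g$ of the stream function. The first applies when $g$ decreases, and the second when $g$ increases slowly enough.

On the sphere, conservation of angular momentum raises the threshold for $g'$ from the first positive eigenvalue of $-\Delta$ to the second, which is $6$. Constantin and Germain \cite[Theorem 5]{CG} proved stability in the $L^2$ norm of the vorticity below this threshold. The slope $6$ is that of the degree-2 Rossby-Haurwitz waves. Their orbital stability was established by Cao, Wang and Zuo \cite{CWZ}, and Delgadino and Melzi \cite{DM} later found a short quantitative proof in $L^2$, which relies on the linearity of $g$.

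For nonlinear $g$, the most general results known to us are the three theorems of Cao and Wang \cite{CW}. They hold in $L^p$ for all $1<p<\infty$, and cover arbitrary decreasing $g$, the closed range $0\le g'\le6$, and a spectral condition in the spirit of Wolansky and Ghil \cite{WG1,WG2}. The proof in \cite{CW} characterizes each flow as an extremizer of the energy among rearrangements with prescribed angular momentum, and then applies one of two stability criteria modeled on Burton's \cite{B}. These criteria rest on the convexity of the weak closure of a rearrangement class, on a description of its extreme points under linear constraints, and on the Krein-Milman theorem. The later results for a periodic channel \cite{W2} and for bounded domains \cite{WWZ} also go through Burton-type criteria.

Our aim is to prove the three theorems without such criteria. The endpoint case shows the idea. Let $\zeta=g(\Psi)$ be the reference vorticity, where $\Psi$ is its stream function in the co-rotating frame. If $0\le g'\le6$, then Young's inequality gives
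\begin{equation}\label{intro}
\int_{\Sp}\Psi(\zeta-\eta)\ds\ge\frac1{12}\int_{\Sp}(\eta-\zeta)^2\ds
\end{equation}
for \emph{every} rearrangement $\eta$ of $\zeta$. We take $\eta$ to be $\zeta$ transported by the perturbed flow. This function stays close in $L^p$ to the perturbed vorticity, so it has almost the energy and the angular momentum of $\zeta$. It is also bounded, so we may work in $L^2$ whatever $p$ is. Expanding \eqref{intro} in spherical harmonics shows that $\eta-\zeta$ is close to the second eigenspace, and compactness in this five-dimensional space ends the proof.

The ingredients have earlier sources. The transported function is Burton's ``follower'' \cite{B}. Inequality \eqref{intro} is a form of Arnold's convexity estimate \cite{A2}. We derive it from the Legendre transform, whose use in this subject is due to Wolansky and Ghil; see also \cite{W1}. In particular, the choice $\varphi=\cG\rho$ in Lemma \ref{key}(ii) below is the one made in \cite{CW}. The splitting into spherical harmonics is familiar for linear $g$ \cite{WS,CG,DM}. What we add is the observation that these inequalities can be made coercive, with an error controlled by the conserved quantities, and can then be applied to the follower itself. This removes the variational theory. The abstract criteria of \cite{CW}, which apply to other extremizers as well, are neither used nor reproved.

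The equality case of \eqref{intro} gives one further result, which we have not found in the literature. In \cite{CW}, the endpoint theorem asserts the stability of a set containing $\zeta$, and the structure of this set is posed as an open problem. We show that it is the single point $\zeta$ except for Rossby-Haurwitz waves, the case studied in \cite{CWZ}.

The paper proceeds as follows. Section \ref{sec2} contains the setting and the statements. The estimates are proved in Section \ref{sec3}. We deduce the stability theorems in Section \ref{sec4} and the rigidity theorem in Section \ref{sec5}, and pass to a rotating sphere in Section \ref{sec6}.

\section{Euler equation on a sphere and main results}\label{sec2}

\subsection{Euler equation on a sphere}
Let $\Sp\subset\mathbb R^3$ be the unit sphere, with area element $\mathrm d\sigma$, and fix $1<p<\infty$. We write $\langle u,v\rangle=\int_{\Sp}uv\ds$, and denote by $\|\cdot\|_p$ and $\dist_p$ the norm and the distance in $L^p(\Sp)$. Let $\mathring L^p$ be the subspace of functions with zero mean, and let $\cG$ be the inverse of $-\Delta$ on $\mathring L^p$, normalized to have zero mean. This operator is symmetric, commutes with rotations, and maps $\mathring L^p$ boundedly into $W^{2,p}(\Sp)\subset C(\Sp)\cap H^1(\Sp)$.

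The positive eigenvalues of $-\Delta$ are $\lambda_j=j(j+1)$, $j\ge1$. We denote the eigenspaces by $\mathbb E_j$, and the orthogonal projection of $v$ onto $\mathbb E_j$ by $v_j$. Put
\[
E(v)=\frac12\langle v,\cG v\rangle=\frac12\|\nabla\cG v\|_2^2,\qquad
\mm(v)=\int_{\Sp}\bx\,v\ds,\qquad v\in\mathring L^p.
\]
Then $v_1=\frac3{4\pi}\mm(v)\cdot\bx$, and $\|\cG v\|_2^2\le E(v)$ because $\lambda_1=2$.

On a sphere rotating about $\mathbf e_3$ with angular speed $\Omega$, the absolute vorticity $w$ has zero mean and satisfies
\[
\partial_tw+\nabla^\perp(\cG w-\Omega x_3)\cdot\nabla w=0,\tag{$V_\Omega$}
\]
where $\nabla^\perp f=\nabla f\times\bx$; see \cite{CG,T}. Until Section \ref{sec6} we take $\Omega=0$. Along a smooth solution of $(V_0)$, the quantities $E$ and $\mm$ are conserved, and
\begin{equation}\label{flow}
w(t)=w(0)\circ\Phi_t,
\end{equation}
where the inverse flow map $\Phi_t$ is an area-preserving diffeomorphism of $\Sp$.

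A set $\mathcal S\subset\mathring L^p$ is called \emph{$L^p$-stable} if for each $\varepsilon>0$ there is $\delta>0$ such that all smooth solutions satisfy
\[
\dist_p(w(0),\mathcal S)<\delta\quad\Longrightarrow\quad
\dist_p(w(t),\mathcal S)<\varepsilon\quad\forall\,t\in\mathbb R.
\]
A function $\zeta$ is called $L^p$-stable if $\{\zeta\}$ is.

\subsection{Steady and rotating solutions}
Throughout the paper, $\zeta\in\mathring L^p$ is a solution of
\begin{equation}\label{eq}
\zeta=g(\Psi)\quad\text{a.e. on }\Sp,\qquad \Psi:=\cG\zeta+\beta\,\bp\cdot\bx,
\end{equation}
where $\beta\in\mathbb R$ and $\bp$ is a unit vector. Such a $\zeta$ generates a flow that is steady or rotates rigidly about $\bp$. The degree-2 Rossby-Haurwitz waves are the functions $\zeta\in-3\beta\,\bp\cdot\bx+\mathbb E_2$, which solve \eqref{eq} with $g(s)=6s$.

The function $\Psi$ is always continuous. If $g\in C^1(\mathbb R)$, then $\zeta$ is bounded, so $\Psi$ and $\zeta$ are $C^1$ by elliptic regularity. We denote by $\cR_\zeta$ the set of rearrangements of $\zeta$, that is, of functions with the same distribution. It is closed in $L^p$, as one sees by passing to the limit in $\int_{\Sp}f(\eta)\ds=\int_{\Sp}f(\zeta)\ds$ for bounded Lipschitz $f$.

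\subsection{Main results}
The next four theorems contain Theorems 2.1, 2.2, 2.5 and 2.7 of \cite{CW}, respectively. Monotonicity is meant in the non-strict sense.

\begin{theorem}\label{t1}
If $g:\mathbb R\to\mathbb R\cup\{\pm\infty\}$ is decreasing, then $\zeta$ is $L^p$-stable.
\end{theorem}

\begin{theorem}\label{t2}
If $g\in C^1(\mathbb R)$ and $0\le g'\le6$, then the set
\[
\cM:=(\zeta+\mathbb E_2)\cap\cR_\zeta
\]
is $L^p$-stable. Moreover, $\cM=\{\zeta\}$, so that $\zeta$ itself is $L^p$-stable, unless $g'(\Psi)\equiv6$ on $\Sp$. In this exceptional case, $\zeta\in-3\beta\,\bp\cdot\bx+\mathbb E_2$.
\end{theorem}

Since $\zeta\in\cM$, a solution starting near $\zeta$ stays near $\cM$, which is the orbital stability asserted in \cite{CW}. The identity $\cM=\{\zeta\}$ is stated there under the stronger assumption that $g'<6$ everywhere.

\begin{theorem}\label{t3}
Let $g\in C^1(\mathbb R)$ be increasing, and assume that for some $c>0$,
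\begin{equation}\label{spec}
\int_{\Sp}\big(|\nabla\varphi|^2-g'(\Psi)\varphi^2\big)\ds\ge c\|\varphi\|_2^2
\end{equation}
whenever $\varphi\in C^\infty(\Sp)$ has zero mean and $\mm(\varphi)=\mathbf 0$. Then $\zeta$ is $L^p$-stable.
\end{theorem}

Let $\mathsf R^{\bq}_\theta$ be the rotation by the angle $\theta$ about a unit vector $\bq$. A function is \emph{zonal about $\bq$} if it is invariant under all these rotations.

\begin{theorem}\label{t4}
There is a unit vector $\bq$, which can be taken to be $\bp$ when $\beta\ne0$, such that:
\begin{itemize}
\item[(i)] in the setting of Theorem \ref{t1} or Theorem \ref{t3}, $\zeta$ is zonal about $\bq$;
\item[(ii)] in the setting of Theorem \ref{t2}, either $\zeta$ is zonal about $\bq$, or $\zeta\in-3\beta\,\bp\cdot\bx+\mathbb E_2$. In both cases $\zeta$ is the sum of an element of $\mathbb E_2$ and a function zonal about $\bq$.
\end{itemize}
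\end{theorem}

\section{Estimates on a rearrangement class}\label{sec3}

From now on, $C$ denotes positive constants that depend only on $p$, $\zeta$, $g$, $\beta$ and $c$. We measure the mismatch in the conserved quantities by
\[
D(v):=|E(v)-E(\zeta)|+|\mm(v)-\mm(\zeta)|,\qquad v\in\mathring L^p.
\]
In this section,
\[
\eta\in\cR_\zeta,\qquad \rho:=\eta-\zeta,\qquad u:=\cG\rho.
\]
Expanding the quadratic form $E$ gives
\begin{equation}\label{id}
\langle\Psi,\rho\rangle+E(\rho)=E(\eta)-E(\zeta)+\beta\,\bp\cdot\mm(\rho),
\end{equation}
and therefore
\begin{equation}\label{defect}
|\langle\Psi,\rho\rangle+E(\rho)|\le CD(\eta).
\end{equation}

\subsection{The basic inequalities}
Part (i) of the following lemma is the Hardy-Littlewood inequality, whose proof we include.

\begin{lemma}\label{key}
\begin{itemize}
\item[(i)] If $g$ is decreasing, then $\langle\Psi,\rho\rangle\ge0$.
\item[(ii)] If $g\in C^1(\mathbb R)$ is increasing, then for every $\varphi\in L^\infty(\Sp)$,
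\[
-\langle\Psi,\rho\rangle\ge\langle\rho,\varphi\rangle-T(\varphi),\qquad
T(\varphi):=\int_{\Sp}\int_0^1(1-s)g'(\Psi+s\varphi)\varphi^2\,\mathrm ds\ds.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\min\Psi<s<\max\Psi$, put $A_s=\{\Psi>s\}$ and $k=g(s)$. Then $\zeta\le k$ a.e. on $A_s$ and $\zeta\ge k$ a.e. on its complement. Both sets have positive measure, so $k$ is finite, and
\[
\int_{A_s}(k-\eta)\ds\le\int_{\Sp}(k-\eta)_+\ds=\int_{\Sp}(k-\zeta)_+\ds=\int_{A_s}(k-\zeta)\ds.
\]
Thus $\int_{A_s}\rho\ds\ge0$. Since $\rho$ has zero mean, integration in $s$ gives $\langle\Psi,\rho\rangle\ge0$.

(ii) Let $G$ be a primitive of $g$, and let $F(a)=\sup_{\tau\in\mathbb R}(a\tau-G(\tau))$, which may be infinite. Since $G$ is convex and $\zeta=G'(\Psi)$,
\[
F(\zeta)=\zeta\Psi-G(\Psi),\qquad F(\eta)\ge\eta(\Psi+\varphi)-G(\Psi+\varphi).
\]
The function $F(\zeta)$ is bounded and $F(\eta)$ has the same distribution, so their integrals agree. Subtracting and integrating, we obtain
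\[
0\ge\langle\Psi,\rho\rangle+\langle\rho,\varphi\rangle
-\int_{\Sp}\big(G(\Psi+\varphi)-G(\Psi)-g(\Psi)\varphi\big)\ds.
\]
By Taylor's formula, the last integral is $T(\varphi)$.
\end{proof}

\subsection{Coercivity}

\begin{proposition}\label{coer}
The following estimates hold for $\eta\in\cR_\zeta$.
\begin{itemize}
\item[(i)] In the setting of Theorem \ref{t1}, $\|u\|_2^2\le CD(\eta)$.
\item[(ii)] In the setting of Theorem \ref{t2}, $\|\rho-\rho_2\|_2^2\le CD(\eta)$.
\item[(iii)] In the setting of Theorem \ref{t3}, there is $r>0$, independent of $\eta$, such that $\|u\|_2^2\le CD(\eta)$ whenever $\|\rho\|_p\le r$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{key}(i) and \eqref{defect}, $\|u\|_2^2\le E(\rho)\le CD(\eta)$.

(ii) Here $\|\rho\|_\infty\le2\|\zeta\|_\infty$, so we may take $\varphi=\rho/6$ in Lemma \ref{key}(ii). Since $T(\varphi)\le3\|\varphi\|_2^2$, this gives $-\langle\Psi,\rho\rangle\ge\frac1{12}\|\rho\|_2^2$, which is \eqref{intro}. By \eqref{defect},
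\[
CD(\eta)\ge\frac1{12}\|\rho\|_2^2-E(\rho)
=\sum_{j\ge1}\Big(\frac1{12}-\frac1{2\lambda_j}\Big)\|\rho_j\|_2^2
\ge-\frac16\|\rho_1\|_2^2+\frac1{24}\sum_{j\ge3}\|\rho_j\|_2^2.
\]
As $|\mm(\rho)|\le2\|\zeta\|_1$, we also have $\|\rho_1\|_2^2=\frac3{4\pi}|\mm(\rho)|^2\le CD(\eta)$. The estimate follows.

(iii) The quadratic form
\[
Q(\varphi)=\int_{\Sp}\big(|\nabla\varphi|^2-(g'(\Psi)+c)\varphi^2\big)\ds
\]
is bounded on $H^1$. Applying \eqref{spec} to the partial sums of $\sum_{j\ge2}u_j$, we get $Q(u-u_1)\ge0$. Since $\|u\|_{H^1}\le C$ and $\|u_1\|_{H^1}\le C|\mm(\rho)|$, it follows that
\[
Q(u)\ge-CD(\eta).
\]
Next, $\|u\|_\infty\le C\|\rho\|_p$, and $g'$ is uniformly continuous on bounded sets. So there is $r>0$ such that $\|\rho\|_p\le r$ implies $T(u)\le\frac12\int_{\Sp}(g'(\Psi)+\frac c2)u^2\ds$. Take $\varphi=u$ in Lemma \ref{key}(ii), and note that $\langle\rho,u\rangle=2E(\rho)=\|\nabla u\|_2^2$. With \eqref{defect}, we find
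\[
CD(\eta)\ge-\langle\Psi,\rho\rangle-E(\rho)\ge\frac12\|\nabla u\|_2^2-T(u)\ge\frac12Q(u)+\frac c4\|u\|_2^2.
\]
The last two displays prove (iii).
\end{proof}

\subsection{The equality case}

\begin{proposition}\label{equal}
In the setting of Theorem \ref{t2}, $\cM=\{\eta\in\cR_\zeta\mid D(\eta)=0\}$. If $\cM\ne\{\zeta\}$, then $g'(\Psi)\equiv6$. If $g'(\Psi)\equiv6$, then $\zeta\in-3\beta\,\bp\cdot\bx+\mathbb E_2$.
\end{proposition}

\begin{proof}
If $D(\eta)=0$, then $\eta\in\cM$ by Proposition \ref{coer}(ii). Conversely, let $\eta\in\cM$. Then $\mm(\rho)=\mathbf 0$ and $\cG\rho=\rho/6$, so
\[
E(\eta)-E(\zeta)=\frac16\langle\zeta,\rho\rangle+\frac1{12}\|\rho\|_2^2
=\frac1{12}\big(\|\eta\|_2^2-\|\zeta\|_2^2\big)=0.
\]
Hence $D(\eta)=0$.

For such $\eta$, \eqref{id} gives $-\langle\Psi,\rho\rangle=E(\rho)=\frac1{12}\|\rho\|_2^2$. Lemma \ref{key}(ii) then gives $T(\rho/6)\ge\frac1{12}\|\rho\|_2^2$, that is,
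\[
\int_{\Sp}\int_0^1(1-s)\big(6-g'(\Psi+s\rho/6)\big)\rho^2\,\mathrm ds\ds\le0.
\]
The integrand is continuous and nonnegative, so it vanishes identically. At $s=0$ this says that $g'(\Psi)=6$ wherever $\rho\ne0$. A nonzero spherical harmonic is real analytic, and thus is nonzero on a dense set. Therefore $\eta\ne\zeta$ forces $g'(\Psi)\equiv6$.

Finally, if $g'=6$ on the interval $\Psi(\Sp)$, then $\zeta-6\Psi$ is constant, and it is zero because its mean is zero. Projecting $\zeta-6\cG\zeta=6\beta\,\bp\cdot\bx$ onto the eigenspaces gives $\zeta_1=-3\beta\,\bp\cdot\bx$ and $\zeta_j=0$ for $j\ge3$.
\end{proof}

\section{Proofs of stability theorems}\label{sec4}

The dynamics enters through the following lemma.

\begin{lemma}\label{follow}
Let $v\in\cR_\zeta$ satisfy $D(v)=0$, and let $w$ be a smooth solution of $(V_0)$ with $\delta:=\|w(0)-v\|_p\le1$. Then for each $t$ there is $\eta\in\cR_\zeta$ such that
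\[
\|w(t)-\eta\|_p=\delta,\qquad D(\eta)\le C\delta.
\]
\end{lemma}

\begin{proof}
Take $\eta=v\circ\Phi_t$, with $\Phi_t$ as in \eqref{flow}. Since $\Phi_t$ preserves area, $\eta\in\cR_\zeta$ and $\|w(t)-\eta\|_p=\delta$. The functional $D$ is conserved, and is Lipschitz on bounded subsets of $\mathring L^p$. Hence
\[
D(\eta)\le D(w(t))+C\delta=D(w(0))+C\delta\le D(v)+2C\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
By Proposition \ref{equal}, only the stability of $\cM$ remains to be proved. If it fails, there are $\varepsilon>0$, smooth solutions $w^n$ and times $t_n$ with
\[
\dist_p(w^n(0),\cM)\to0,\qquad \dist_p(w^n(t_n),\cM)\ge\varepsilon.
\]
Since $D=0$ on $\cM$, Lemma \ref{follow} provides $\eta^n\in\cR_\zeta$ with $\|w^n(t_n)-\eta^n\|_p\to0$ and $D(\eta^n)\to0$. By Proposition \ref{coer}(ii), $\|\eta^n-\zeta-Y^n\|_2\to0$ for some $Y^n\in\mathbb E_2$. The sequence $Y^n$ is bounded in a finite-dimensional space, so a subsequence of $\eta^n$ converges in $L^2$ to an element of $\zeta+\mathbb E_2$. The convergence also holds in $L^p$, because $|\eta^n|\le\|\zeta\|_\infty$. As $\cR_\zeta$ is closed, the limit lies in $\cM$. The same subsequence of $w^n(t_n)$ has the same limit, a contradiction.\qed

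\begin{remark}
Lemma \ref{follow} and Proposition \ref{coer}(ii) also give a rate. Since $\|\rho-\rho_2\|_\infty\le C$, H\"older's inequality shows that
\[
\sup_{t\in\mathbb R}\dist_p(w(t),\zeta+\mathbb E_2)\le C\|w(0)-\zeta\|_p^{1/\max\{p,2\}}
\quad\text{if }\|w(0)-\zeta\|_p\le1.
\]
\end{remark}

\subsection{Proofs of Theorems \ref{t1} and \ref{t3}}
For Theorem \ref{t3}, let $r$ be as in Proposition \ref{coer}(iii); for Theorem \ref{t1}, let $r=1$. Suppose that $\zeta$ is not $L^p$-stable. By continuity in time, there are $\varepsilon\in(0,r)$, smooth solutions $w^n$ and times $t_n$ with
\[
\|w^n(0)-\zeta\|_p\to0,\qquad \|w^n(t_n)-\zeta\|_p=\varepsilon.
\]
Lemma \ref{follow} with $v=\zeta$ provides $\eta^n\in\cR_\zeta$ with $\|\eta^n-\zeta\|_p\to\varepsilon$ and $D(\eta^n)\to0$. By Proposition \ref{coer}(i) or (iii), $\cG(\eta^n-\zeta)\to0$ in $L^2$. Applying $-\Delta$, we see that $\eta^n\to\zeta$ in the sense of distributions. Since $\|\eta^n\|_p=\|\zeta\|_p$, the convergence holds weakly in $L^p$. For $1<p<\infty$, weak convergence together with convergence of norms implies strong convergence \cite[Proposition 3.32]{Br}. This contradicts $\|\eta^n-\zeta\|_p\to\varepsilon$.\qed

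\section{Proof of rigidity theorem}\label{sec5}

Rigidity is obtained by testing Section \ref{sec3} with rotations of $\zeta$; compare \cite{CW} and \cite[Proposition 1.1]{CDG}. For a rotation $\mathsf R$, the function $\eta=\zeta\circ\mathsf R$ belongs to $\cR_\zeta$, and
\[
E(\eta)=E(\zeta),\qquad \mm(\eta)=\mathsf R^{-1}\mm(\zeta).
\]

\begin{proof}[Proof of Theorem \ref{t4}]
Suppose first that $g$ is decreasing, and take $\eta=\zeta\circ\mathsf R^{\bp}_\theta$. The right side of \eqref{id} vanishes, so $E(\rho)\le0$ by Lemma \ref{key}(i). Thus $\rho=0$, and $\zeta$ is zonal about $\bp$.

In the other two settings, $\zeta$ and $\Psi$ are $C^1$, and we use an identity of Kazdan-Warner type \cite{KW}. For $\mathbf a\in\mathbb R^3$, the operator $X=(\mathbf a\times\bx)\cdot\nabla$ is antisymmetric and commutes with the symmetric operator $\cG$. Hence $\langle\zeta,X\cG\zeta\rangle=0$. With $G'=g$, we get
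\[
0=\int_{\Sp}X\big(G(\Psi)\big)\ds=\langle\zeta,X\Psi\rangle=\beta\,\bp\cdot(\mathbf a\times\mm(\zeta)).
\]
As $\mathbf a$ is arbitrary, $\beta\,\bp\times\mm(\zeta)=\mathbf 0$. We can therefore choose a unit vector $\bq$ with $\mm(\zeta)\in\mathbb R\bq$, and with $\bq=\bp$ if $\beta\ne0$. Then
\[
D(\zeta\circ\mathsf R^{\bq}_\theta)=0\quad\forall\,\theta\in\mathbb R.
\]
In the setting of Theorem \ref{t3}, Proposition \ref{coer}(iii) gives $\zeta\circ\mathsf R^{\bq}_\theta=\zeta$ for small $|\theta|$, and then for all $\theta$ by composition. In the setting of Theorem \ref{t2}, Proposition \ref{equal} gives $\zeta\circ\mathsf R^{\bq}_\theta\in\cM$. Either $\cM=\{\zeta\}$ and $\zeta$ is zonal about $\bq$, or $\zeta\in-3\beta\,\bp\cdot\bx+\mathbb E_2$. Since $\beta\,\bp\cdot\bx$ is zonal about $\bq$, the proof is complete.
\end{proof}

\section{Rotating sphere}\label{sec6}

A change of frame now recovers \cite[Theorem 6.2]{CW}. Write $\mathsf R_\theta=\mathsf R_\theta^{\mathbf e_3}$.

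\begin{theorem}
Let $\mathcal S=\{\zeta\}$ in the setting of Theorem \ref{t1} or \ref{t3}, and let $\mathcal S=\cM$ in the setting of Theorem \ref{t2}. For every $\Omega\in\mathbb R$, the set
\[
\mathbb H_{\mathcal S}:=\{v\circ\mathsf R_\theta\mid v\in\mathcal S,\ \theta\in\mathbb R\}
\]
is $L^p$-stable for $(V_\Omega)$. If $\beta\ne0$ and $\bp=\pm\mathbf e_3$, then $\mathbb H_{\mathcal S}=\mathcal S$.
\end{theorem}

\begin{proof}
Given $\varepsilon>0$, take $\delta$ from the stability of $\mathcal S$ for $(V_0)$. Let $w$ be a smooth solution of $(V_\Omega)$ with $\|w(0)-v\circ\mathsf R_\theta\|_p<\delta$ for some $v\in\mathcal S$. Then $w(t)\circ\mathsf R_{-\theta-\Omega t}$ solves $(V_0)$ and starts within $\delta$ of $v$, so it stays within $\varepsilon$ of $\mathcal S$. Rotating back gives $\dist_p(w(t),\mathbb H_{\mathcal S})<\varepsilon$.

If $\beta\ne0$ and $\bp=\pm\mathbf e_3$, then $\zeta\circ\mathsf R_\theta\in\mathcal S$ for all $\theta$ by Section \ref{sec5}. Since $\mathbb E_2$ and $\cR_\zeta$ are invariant under rotations, $\mathcal S$ is invariant under every $\mathsf R_\theta$.
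\end{proof}

\end{document}
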